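\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\makeatletter
\newcommand{\proofstep}[2]{%
  \if@inlabel\leavevmode\par\nobreak\else\par\fi
  \addvspace{.35\baselineskip}%
  \noindent\textbf{Step~#1. #2.}\nobreak\enspace\ignorespaces}
\makeatother
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\db}{\bar\partial}
\newcommand{\one}{\mathbf 1}
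\newcommand{\crk}{\operatorname{crk}}
\newcommand{\Levi}{\operatorname{Levi}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[Curvature rank and cohomology growth]
{Curvature rank and cohomology growth: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a holomorphic line bundle $L$ on a compact complex manifold
$X$ has a smooth metric whose curvature has rank at most $r$ everywhere.
Qin proved that $h^q(X,\cF\otimes L^p)=O_\varepsilon(p^{r+\varepsilon})$
for every coherent sheaf $\cF$, and that the bound improves to
$O(p^{\min\{r,d\}})$ when $q$ is zero or the dimension $d$ of the support
of $\cF$. We give a short proof of this theorem. If the underlying local
estimate failed, a sequence of nearly extremal weights would have a real
analytic limit, and one rescaling, at a generic point of the set where
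the failure concentrates, gives a contradiction. All local domains are
coordinate balls, and the only analytic building block is a mollifier.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a compact complex manifold of dimension $n$, and let $(L,h)$ be
a Hermitian holomorphic line bundle on $X$ with curvature form
$\Theta_{L,h}$. Demailly's holomorphic Morse inequalities \cite{Dem85}
bound $h^q(X,L^p)=\dim H^q(X,L^{\otimes p})$ by $p^n$ times an integral of
$\Theta_{L,h}^n$, up to an error $o(p^n)$. When the curvature is
degenerate at every point, only the error term is left.

Ma, Marinescu and Zelditch \cite[\S1.2]{MMZ15} made a conjecture which
amounts to the bound $h^q(X,E\otimes L^p)=O(p^r)$, for every holomorphic
vector bundle $E$, whenever $\Theta_{L,h}$ has rank at most $r$
everywhere. Bouche \cite{Bou91} had obtained this bound assuming that the
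kernel of the curvature contains the tangent bundle of a foliation of
complex codimension $r$; see also \cite{Wan17}. Qin \cite{Qin26} removed
the foliation hypothesis at the price of an arbitrarily small loss in the
exponent. Following that paper, write $\crk(L)$ for the minimum, over all
smooth metrics $h$, of the maximal rank of $\Theta_{L,h}$. Equivalently,
one may minimize over the smooth real representatives of the first
Bott--Chern class of $L$.

\begin{maintheorem}[Qin]\label{thm:main}
Put $r=\crk(L)$. If $\cF\ne0$ is a coherent analytic sheaf on $X$ and
$d=\dim\operatorname{Supp}\cF$, then for all $\varepsilon>0$
\begin{equation}\label{eq:main}
 h^q(X,\cF\otimes L^p)=O_\varepsilon(p^{r+\varepsilon})\qquad(0\le q\le d),
\end{equation}
and
\begin{equation}\label{eq:ends}
 h^q(X,\cF\otimes L^p)=O(p^{\min\{r,d\}})\qquad(q=0,d).
\end{equation}
\end{maintheorem}

The difficulty lies at the points where the rank of the curvature drops.
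The proof in \cite{Qin26}, which is the only one we know of, treats them
by an explicit sequence of rescalings with estimates uniform in the
center. It uses the complex cells of Binyamini and Novikov \cite{BN19},
degree bounds for algebraic maps, a bounded factorization of Hermitian
kernels, integration over auxiliary parameter spaces, and the theorems of
H\"ormander and Ohsawa--Takegoshi on analytic polyhedra.

The proof given here needs none of these. We rescale once, near one point,
for one real analytic weight. The constants may depend on that weight in
any way, so no uniformity has to be proved. In exchange, the constant in
\eqref{eq:main} is not effective. The conjectured bound $O(p^r)$ in the
intermediate degrees is not obtained. The paper \cite{Qin26} also contains
separate theorems on nef line bundles and singular metrics, which are not
discussed here; for those questions see also \cite{CSWZ26}.

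\subsection*{Outline of the proof}

Sections~\ref{sec:prelim} and~\ref{sec:ends} deduce Theorem~\ref{thm:main}
from the case of \eqref{eq:main} in which $\cF$ is a vector bundle. For
that case we look for an operator on the Dolbeault complex which is
homotopic to the identity and close to an operator of small rank.
Section~\ref{sec:homotopy} measures the rank required over a given set by
one number, the \emph{cost}, and shows that costs add under patching, up
to a constant factor.

On a ball of radius $p^{-1/b}$, with $b$ large, the weight of $L^p$ is a
real analytic function of size $O(p)$ plus a bounded error. Let $\cN(a)$
be the worst cost of such a weight when the analytic part has size $a$ and
the Levi rank is at most $r$. The main point is that $\cN(a)=O(a^\alpha)$
for every $\alpha>r$ (Section~\ref{sec:local}). If not, choose weights for
which $\cN(a)/a^\alpha$ nearly sets a record. After division by $a$ they
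converge to a real analytic function $\varphi$, and their cost
concentrates on a nonempty closed set $\Sigma$. Near a suitable point,
$\Sigma$ is covered by $O(\delta^{-2r})$ tubes on which $\varphi$ is
pluriharmonic up to $O(\delta^2)$ (Section~\ref{sec:null}). By the record
property, each tube carries a fraction $O(\delta^{2\alpha})$ of the cost.
Since $\delta^{2\alpha-2r}\to0$, the cost does not concentrate at that
point after all.

Several ingredients come from earlier work. The use of finite rank
approximation, a quantitative form of the Cartan--Serre argument
\cite{CS53}, and the first passage to Taylor polynomials on small balls
are as in \cite{Qin26}. So are the reduction to vector bundles and the use
of Siegel's lemma and of line subsheaves in degree zero; compare
\cite{Fuj83}. The four-term difference \eqref{eq:diastasis}, also used in
\cite{Qin26}, is the polarized diastasis of Calabi \cite{Cal53}. Our
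homotopies are modeled on de Rham's regularization \cite{dR55}, and their
patching is akin to that of Toledo and Tong \cite{TT76}. The foliation by
the Levi kernel is that of Bedford and Kalka \cite{BK77}; for its
extension across the degenerate set under further hypotheses see
\cite{KP09}. Working in a class stable under rescaling is an idea familiar
from Yomdin \cite{Yom87}, and passing to an extremal limit from
Furstenberg \cite{Fur08}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We write $\B_s$ for the open ball of radius $s$ about $0\in\C^n$, and
$\B=\B_1$. The weight of a metric in a holomorphic frame $e$ is
$\phi=-\log|e|^2$. The Levi rank of a real function $\phi$ is the rank of
its complex Hessian $\Levi\phi$. Multiplication by the indicator function
of a set $K$ is denoted by $\one_K$. A cutoff is a smooth compactly
supported function with values in $[0,1]$. Primes never denote
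derivatives. Note that $\crk(L^{-1})=\crk(L)$ and that
$\crk(g^*L)\le\crk(L)$ for a holomorphic map $g$ of compact manifolds.

\subsection{Reduction to vector bundles}
The following case of Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:homotopy}--\ref{sec:global}, which do not depend on the
present subsection or on Section~\ref{sec:ends}.

\begin{proposition}\label{prop:bundle}
Let $X$ be a compact complex manifold, $E$ a holomorphic vector bundle and
$L$ a holomorphic line bundle with $\crk(L)\le r$. Then
$\sum_qh^q(X,E\otimes L^p)=O_\varepsilon(p^{r+\varepsilon})$ for every
$\varepsilon>0$.
\end{proposition}

We use two standard facts about coherent sheaves.
\begin{enumerate}
\item[(F1)] A coherent sheaf $\cF$ on $X$ has a finite filtration in which
each quotient is a coherent $\OO_Z$-module for some reduced irreducible
component $Z$ of its support. Indeed, by the Nullstellensatz and
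compactness, a finite product of the ideals of these components
annihilates $\cF$. Multiply $\cF$ by the factors one at a time.
\item[(F2)] If $\cF$ is coherent on a reduced irreducible compact space
$Z$, there is a bimeromorphic holomorphic map $g:Y\to Z$, with $Y$ a
compact connected manifold, such that $V=g^*\cF/\text{torsion}$ is locally
free. This is Rossi's theorem \cite[Theorem~3.5]{Ros68} followed by
resolution of singularities \cite[Theorem~2.0.1]{Wlo09}.
\end{enumerate}

\begin{lemma}\label{lem:coherent}
Proposition~\ref{prop:bundle} implies \eqref{eq:main}.
\end{lemma}
\begin{proof}
Call $\cF$ admissible if
$\sum_qh^q(X,\cF\otimes L^p)=O(p^{r+\varepsilon})$. If two terms of a
short exact sequence are admissible, so is the third. We induct on the
dimension of the support, starting from the zero sheaf. By (F1) we may
assume that $\cF$ is an $\OO_Z$-module with $Z$ reduced, irreducible and
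of dimension $d$. Take $g$ and $V$ from (F2).

The sheaves $R^bg_*V$ are coherent by Grauert's direct image theorem.
Those with $b>0$, as well as the kernel and cokernel of $\cF\to g_*V$,
vanish at a general point of $Z$. They are therefore admissible, and it
remains to treat $g_*V$. The projection formula and the Leray spectral
sequence give
\[
 h^q(Z,g_*V\otimes L^p)\le h^q(Y,V\otimes g^*L^p)
   +\sum_{b\ge1}h^{q-b-1}(Z,R^bg_*V\otimes L^p).
\]
Proposition~\ref{prop:bundle}, applied on $Y$, bounds the first term.
\end{proof}

\section{The endpoint estimates}\label{sec:ends}

In degree zero the loss $\varepsilon$ disappears because the relevant
growth exponents are integers. The top degree follows by duality.

\begin{lemma}\label{lem:ends}
Proposition~\ref{prop:bundle} implies \eqref{eq:ends}.
\end{lemma}
\begin{proof}
\proofstep{1}{Sections on a subvariety}
Let $Z\subset X$ be reduced and irreducible, let $g:Y\to Z$ be a
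resolution, and put $M=g^*L$. When $H^0(Y,M^p)\ne0$, let $s_p\le\dim Z$ be
the generic rank of the meromorphic map defined by this space. Siegel's
lemma \cite[Lemma~2.2.6]{MM07} states that $h^0(Y,M^p)\le Cp^{s_p}$ with
$C$ independent of $p$. For fixed $p$ there are $s_p+1$ algebraically
independent sections of $M^p$, so that
$h^0(Y,M^{ap})\ge\binom{a+s_p}{s_p}$ for all $a\ge1$.
Proposition~\ref{prop:bundle} with $\varepsilon=1/2$ forces $s_p\le r$.
Since sections pull back injectively to $Y$,
\begin{equation}\label{eq:scalar}
 h^0(Z,L^p|_Z)=O(p^{\min\{r,\dim Z\}}).
\end{equation}

\proofstep{2}{Degree zero}
The function $h^0$ is subadditive in short exact sequences. We induct on
$d$. By (F1) we may assume that $\cF$ is an $\OO_Z$-module, with $Z$ as
above of dimension $d$, and we then induct on its generic rank. The
torsion subsheaf has smaller support, so we may take $\cF$ torsion-free.
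There is nothing to prove unless some $\cF\otimes L^a$ has a nonzero
section. Such a section is nonzero at a general point of $Z$, and gives an
exact sequence
\[
 0\longrightarrow L^{-a}|_Z\longrightarrow\cF\longrightarrow\mathcal Q
 \longrightarrow0
\]
in which $\mathcal Q$ has smaller generic rank. Now use \eqref{eq:scalar}
and the induction hypothesis.

\proofstep{3}{Degree $d$}
Serre duality for a coherent sheaf $\mathcal G$ on a compact manifold
reads $H^q(X,\mathcal G)^*\simeq\operatorname{Ext}^{n-q}(\mathcal G,K_X)$
\cite{Suo68,RR70}. The local rings of $X$ are regular, so
$\mathcal Ext^j(\cF,K_X)=0$ when $j$ is less than the codimension $n-d$ of
the support. The local-to-global spectral sequence therefore gives
\[
 H^d(X,\cF\otimes L^p)^*\simeq
 H^0\bigl(X,\mathcal Ext^{n-d}(\cF,K_X)\otimes L^{-p}\bigr).
\]
The coherent sheaf on the right is supported in
$\operatorname{Supp}\cF$. Apply Step~2 to $L^{-1}$.
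\end{proof}

\section{Homotopies of the Dolbeault complex}\label{sec:homotopy}

From now on $n\ge1$. Fix a number $0<\beta<1$, which will be taken small
at the end. All constants may depend on $n$ and $\beta$.

\subsection{The cost of a homotopy}
Let $V$ be a Hermitian holomorphic vector bundle on a Hermitian manifold
$M$ of dimension $n$. A \emph{homotopy} is a continuous linear operator
$T$ of degree $-1$ on smooth $V$-valued $(0,*)$-forms, whose Schwartz
kernel has compact support in $M\times M$, and such that $T$ and
\[
 S=1-\db T-T\db
\]
are bounded on $L^2$. A \emph{step} of $T$ is a pair $(x,x')$ in the
support of its kernel, $x$ being the output variable. The kernel of $S$ is
supported on the steps and the diagonal. The \emph{propagation} of $T$ is
the supremum of $\operatorname{dist}(x,x')$ over all steps.

Let $K\subset M$ be a Borel set and $N\ge1$. We say that $T$ has
\emph{cost at most $N$ on $K$} if $\|T\|,\|S\|\le e^{N^\beta}$ and if, for
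every $\lambda\ge N^\beta$, there is an operator $R$ on $L^2$ with
\begin{equation}\label{eq:cost}
 \|\one_KS-R\|\le e^{-\lambda},\qquad \operatorname{rank}R\le N\lambda^{4n}.
\end{equation}
This property persists when $N$ increases or $K$ decreases. A homotopy on
an open subset of $M$ extends by zero to $M$ with the same steps and cost.
The generous bound on the norms makes the cost insensitive to large
changes of metric.

\begin{lemma}\label{lem:basic}
Let $T$ have cost at most $N$ on $K$.
\begin{enumerate}
\item[(a)] If $K=M$ is compact, then $\sum_qh^q(M,V)\le N^{1+4n\beta}$.
\item[(b)] Change the metrics of $M$ and $V$ so that the $L^2$ norm of
each form is multiplied by a factor between $e^{-N^\beta}$ and
$e^{N^\beta}$. Then $T$ has cost at most $CN$ on $K$ for the new metrics,
where $C=C(n,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $u$ is harmonic, then $Su=u-\db Tu$ and $u\perp\db Tu$, so
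$\|Su\|\ge\|u\|$. Hence the operator $R$ of \eqref{eq:cost} with
$\lambda=N^\beta$ is injective on harmonic forms.

(b) Operator norms grow by a factor at most $e^{2N^\beta}$. Use
\eqref{eq:cost} with $3\lambda$ in place of $\lambda$, and take
$C=\max\{3^{1/\beta},3^{4n}\}$.
\end{proof}

\begin{lemma}[Mollification]\label{lem:mollify}
Give $\B$ and the trivial line bundle their flat metrics. For every
$0<\rho<1/4$ there is a homotopy of propagation at most $\rho$ and of
finite cost on $\B_{1/2}$.
\end{lemma}
\begin{proof}
Let $\theta$ be the radial bump function $\exp(-1/(\rho^2-|z|^2))$ on
$\B_\rho$, extended by zero and normalized to have integral one. It is of
Gevrey class two, so $|\hat\theta(\xi)|\le Ce^{-c|\xi|^{1/2}}$. The
operator $\Box=\db\db^*+\db^*\db$ acts on coefficients as a multiple of
the Laplacian. Let $\Gamma$ be its radial fundamental solution. By the
mean value property, $G=\Gamma-\theta*\Gamma$ is supported in
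$\overline\B_\rho$, and its gradient is integrable. Thus
$Hu=\db^*(G*u)$ is bounded on $L^2$, and
$\db Hu+H\db u=u-\theta*u$.

Put $T=\chi H$, where $\chi$ is a cutoff supported in $\B_{3/4}$ and equal
to one on $\B_{1/2}$. Then
\[
 Su=(1-\chi)u+\chi\,(\theta*u)-\db\chi\wedge Hu,
\]
which equals $\theta*u$ on $\B_{1/2}$. Regard $\B$ as a subset of the
torus $\R^{2n}/(2\pi\mathbb Z)^{2n}$. Keeping the $O(\lambda^{4n})$
Fourier modes with $|\xi|\le C'\lambda^2$ approximates convolution by
$\theta$ to within $e^{-\lambda}$, for every $\lambda\ge1$.
\end{proof}

\subsection{Patching over a cover}

\begin{lemma}[Patching]\label{lem:patch}
For $1\le i\le I$, let $T_i$ be a homotopy on $M$ of propagation at most
$\rho$ and of cost at most $N$ on an open set $U_i$, and let $\chi_i$ be a
cutoff. Call two indices neighbors if the supports of their cutoffs meet.
Assume the following.
\begin{enumerate}
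\item[(i)] Each index has at most $m$ neighbors, itself included.
\item[(ii)] $I\le e^{N^\beta}$, and $|\db\chi_i|\le e^{N^\beta}$ for all $i$.
\item[(iii)] If $x_0\in\supp\chi_i$, $0\le l<m$, and each of
$(x_0,x_1),\dots,(x_{l-1},x_l)$ is a step of some $T_{i'}$ with $i'<i$ a
neighbor of $i$, then $x_l\in U_i$.
\end{enumerate}
Then there is a homotopy of propagation at most $m\rho$ and of cost at
most $C_mIN$ on $K=\bigcup_i\{\chi_i=1\}$. The constant $C_m$ depends only
on $m,n,\beta$.
\end{lemma}
\begin{proof}
We multiply the operators $1-[\db,\chi_iT_i]$, but write all cutoffs to
the left, so that they are evaluated at the output point. Brackets denote
graded commutators.

\proofstep{1}{Define the homotopy}
Take the graded tensor product of the algebra of smooth scalar
$(0,*)$-forms with the algebra of operators on smooth $V$-valued forms. It
carries the derivation of square zero
\[
 D(\omega\otimes W)=\db\omega\otimes W+(-1)^{\deg\omega}\omega\otimes[\db,W].
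\]
The linear map $\mu$ sending $\omega\otimes W$ to the operator
$u\mapsto\omega\wedge Wu$ satisfies $\mu D=[\db,\mu(\cdot)]$, by the
Leibniz rule. Put
\[
 \sigma_i=1-D(\chi_i\otimes T_i)
   =(1-\chi_i)\otimes1+\chi_i\otimes S_i-\db\chi_i\otimes T_i,\qquad
 \tau=\sum_i\sigma_1\cdots\sigma_{i-1}(\chi_i\otimes T_i).
\]
The $\sigma_i$ are closed and of degree zero, so $D\tau$ telescopes to
$1-\sigma_1\cdots\sigma_I$. Hence $T=\mu(\tau)$ has
$S=\mu(\sigma_1\cdots\sigma_I)$.

\proofstep{2}{Bound the norms}
Expand $T$ and $S$ into terms $\omega\wedge W$, where $W$ is a word in the
letters $T_i,S_i$ with strictly increasing indices. If the index $i$
occurs in $W$, then $\omega$ is supported in $\supp\chi_i$. The indices in
a nonzero term are thus pairwise neighbors. It follows that its word has
length at most $m$, and that each expansion has at most $3^m$ nonzero
terms containing a given index. This proves the bound on the propagation.
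By (ii), each term has norm at most $e^{2mN^\beta}$, and
\[
 \|T\|,\|S\|\le(1+3^mI)\,e^{2mN^\beta}\le e^{cN^\beta},\qquad c=4m+2 .
\]

\proofstep{3}{Bound the rank}
Partition $K$ into Borel sets $K_i\subset\{\chi_i=1\}$. Both $1-\chi_i$
and $\db\chi_i$ vanish on $K_i$. Hence $\one_{K_i}S$ is a sum of at most
$3^m$ terms $\one_{K_i}\omega\wedge W'S_iW''$, where $W'$ involves only
neighbors $i'<i$. By (iii), $\one_{K_i}W'=\one_{K_i}W'\one_{U_i}$, so we
may replace $S_i$ by $\one_{U_i}S_i$ in each term. Given
$\lambda\ge N^\beta$, approximate $\one_{U_i}S_i$ by \eqref{eq:cost} with
$(c+1)\lambda$ in place of $\lambda$. This approximates $\one_KS$ to
within $e^{cN^\beta-(c+1)\lambda}\le e^{-\lambda}$ by an operator of rank
at most $3^mIN((c+1)\lambda)^{4n}$. We may take
$C_m=\max\{c^{1/\beta},3^m(c+1)^{4n}\}$.
\end{proof}

\section{Null submanifolds of an analytic weight}\label{sec:null}

A \emph{Hermitian kernel} is a function $F(z,w)$ on $\B\times\B$,
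holomorphic in $z$ and antiholomorphic in $w$, with
$F(w,z)=\overline{F(z,w)}$. For a holomorphic map $f:\B\to\B$ we define
another Hermitian kernel by
\begin{equation}\label{eq:diastasis}
 F^f(z,w)=F(f(z),f(w))-F(f(z),f(0))-F(f(0),f(w))+F(f(0),f(0)).
\end{equation}
On the diagonal,
\begin{equation}\label{eq:gauge}
 F(f(z),f(z))=F^f(z,z)+2\Rea G(z),\qquad
 G(z)=F(f(z),f(0))-\tfrac12F(f(0),f(0)),
\end{equation}
and $G$ is holomorphic.

In this section $F$ is fixed, and $\varphi(z)=F(z,z)$ has Levi rank at
most $r$ everywhere. Call a complex submanifold $\Lambda\subset\B$
\emph{null} if, for each $z\in\Lambda$, the full gradient
$\partial_zF(z,w)\in\C^n$ is independent of $w\in\Lambda$.

Let $\Omega\subset\B$ be the set where the Levi rank is maximal. Its
complement is a proper real analytic subset. On $\Omega$ the form
$i\partial\db\varphi$ is closed, of type $(1,1)$ and of constant rank, so
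its kernel is tangent to a foliation by complex submanifolds. The plaques
of this foliation are null. Indeed, the functions
$\partial\varphi/\partial z_j$ are holomorphic on a plaque. So
$\partial_zF(z,w)-\partial_z\varphi(z)$ is holomorphic in $z$ and
antiholomorphic in $w$ there. It vanishes for $z=w$, and hence
identically.

We need null submanifolds along an arbitrary set $\Sigma$, which may miss
$\Omega$. They are easy to find because we are free to choose the point of
$\Sigma$ near which we work.

\begin{lemma}[Null submanifolds]\label{lem:null}
Let $\Sigma\subset\B$ be nonempty. There are an open cube
$Q\subset\R^{k'}\times\R^k$ centered at $0$, with $k\le2r$, and a real
analytic embedding $\gamma:Q\to\B$ with the following properties.
\begin{enumerate}
\item[(a)] The point $x_0=\gamma(0)$ lies in $\Sigma$, and $\gamma(Q)$
contains a neighborhood of $x_0$ in $\Sigma$.
\item[(b)] For $(s,y)\in Q$, the point $\gamma(s,y)$ lies on a null
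submanifold
\[
 \Lambda_y=\{(z',g(z',y)):z'\in\Delta\}.
\]
Here $z=(z',z'')\in\C^\nu\times\C^{n-\nu}$ after a permutation of the
coordinates, $\Delta\subset\C^\nu$ is an open ball, and $g$ is real
analytic and holomorphic in $z'$.
\end{enumerate}
\end{lemma}
Any of $k,k',\nu$ may be zero, and the $\Lambda_y$ need not be disjoint.

\begin{proof}
\proofstep{1}{Enclose a piece of $\Sigma$ in a smallest manifold}
Choose a real analytic submanifold $Z$ of least dimension such that
$\varnothing\ne\Sigma\cap O\subset Z\subset O$ for some open set
$O\subset\B$. We may shrink $Z$ around any point of $\Sigma\cap Z$, and we
take it to be a coordinate ball, relatively compact in $\B$. We claim that
\begin{equation}\label{eq:generic}
 \text{a real analytic function on $Z$ which vanishes on $\Sigma\cap Z$
 is identically zero.}
\end{equation}
Otherwise, take a point of $\Sigma\cap Z$ where its order of vanishing
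$l\ge1$ is least. Some derivative of order $l-1$ has nonzero differential
there, and it vanishes on $\Sigma\cap Z$. Near that point its zero set is
a hypersurface of $Z$, contrary to the choice of $Z$.

\proofstep{2}{Foliate $Z$ by pushing it into $\Omega$}
Let $\xi$ be the vector from a point of $Z$ to a point of $\Omega$, and
let $J$ be a small interval about $0$. By analyticity, $z+t\xi\in\Omega$
for $(z,t)$ in a dense open subset of $Z\times J$. The real linear map
\begin{equation}\label{eq:levimap}
 T_zZ\longrightarrow(\R^{2n})^*,\qquad
 v\longmapsto(i\partial\db\varphi)_{z+t\xi}(v,\cdot),
\end{equation}
has maximal rank $k\le2r$ on $Z\times J$. Its components are one-forms on
$Z$ which depend analytically on $(z,t)$. Choose $k$ of them whose
exterior product is not identically zero, and write this product as
$t^b\omega_t$, with $\omega_t$ analytic in $(z,t)$ and
$\omega_0\not\equiv0$. By \eqref{eq:generic}, $\omega_0$ is nonzero at
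some point of $\Sigma\cap Z$. Shrink $Z$ around that point, and shrink
$J$, so that $\omega_t$ vanishes nowhere.

The $k$-form $\omega_t$ is decomposable for $t\ne0$, hence also for $t=0$.
Its kernel is therefore an analytic distribution of codimension $k$ on
$Z$, depending analytically on $t$. On the dense set where $t\ne0$ and
$z+t\xi\in\Omega$, it is the kernel of \eqref{eq:levimap}, that is, the
intersection of $T_zZ$ with the tangent space of the plaque through
$z+t\xi$. It is involutive there, and so everywhere by continuity. The
analytic Frobenius theorem with the parameter $t$ gives local
parametrizations $(s,y)\mapsto\gamma_t(s,y)$ of $Z$ near the chosen point,
analytic in $(s,y,t)$ on a cube, whose leaves are the sets where
$y\in\R^k$ is constant. For $(s,\tilde s,y,t)$ in a nonempty open set, the
points $\gamma_t(s,y)+t\xi$ and $\gamma_t(\tilde s,y)+t\xi$ lie on one
plaque. Thus the derivative in $\tilde s$ of
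\[
 (\partial_zF)\bigl(\gamma_t(s,y)+t\xi,\ \gamma_t(\tilde s,y)+t\xi\bigr)
\]
vanishes on an open set, and hence identically. Putting $t=0$ and
$\gamma=\gamma_0$, we find that
\begin{equation}\label{eq:realnull}
 (\partial_zF)(\gamma(s,y),\gamma(\tilde s,y))
 \quad\text{is independent of }\tilde s .
\end{equation}

\proofstep{3}{Complexify the leaves}
Replace $Z$ by the image of $\gamma$. Let $\nu$ be the maximal rank over
$\C$ of the complex $n\times k'$ matrix $\partial\gamma/\partial s$. By
\eqref{eq:generic} it is attained at a parameter whose image is in
$\Sigma$. Take this parameter as the origin, which gives (a). Extend
$\gamma$ holomorphically to complex $(s,y)$ near $0$. The minors of order
$\nu+1$ still vanish, so the rank is constantly $\nu$. Split the
coordinates so that $\gamma=(\gamma',\gamma'')$, where $\gamma'$ has $\nu$
components and $\partial\gamma'/\partial s$ has rank $\nu$. Then
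$(s,y)\mapsto(\gamma'(s,y),y)$ is a submersion near $0$, and $\gamma''$ is
locally constant on its fibers. Hence $\gamma''=g(\gamma',y)$ near $0$,
with $g$ holomorphic.

If $\Delta$ is a small ball about $\gamma'(0)$ and $y$ is real and small,
every point of $\Lambda_y$ has the form $\gamma(s,y)$ with $s$ complex and
small. The expression in \eqref{eq:realnull} is holomorphic in $s$ and
antiholomorphic in $\tilde s$, so \eqref{eq:realnull} remains true for
complex $s,\tilde s$. Thus $\Lambda_y$ is null, and (b) holds on a
sufficiently small cube $Q$.
\end{proof}

We now thicken the $\Lambda_y$ to tubes of length $\ell$ and width
$\delta$. Let $Q_0=\frac12\overline Q$. For $c=(s,y)\in Q_0$, define
holomorphic coordinates on $\Delta\times\C^{n-\nu}$ by
\[
 \kappa_c(z)=\Bigl(\frac{z'-\gamma'(c)}{\ell},\ \frac{z''-g(z',y)}{\delta}\Bigr).
\]
Then $\kappa_c(\gamma(c))=0$. For small $\ell$ the inverse map is defined
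on $\B$, and is given by
\[
 f_c(u,v)=\bigl(\gamma'(c)+\ell u,\ g(\gamma'(c)+\ell u,y)+\delta v\bigr).
\]
We call the sets $f_c(\B)$ the \emph{tubes}.

\begin{lemma}[Tubes]\label{lem:tubes}
There are $A,\ell_0>0$ such that, for $0<\delta\le\ell\le\ell_0$, all
tubes lie in a fixed compact subset of $\B$, and
\begin{equation}\label{eq:flat}
 \|df_c\|\le A\ell,\qquad |F^{f_c}|\le A\delta^2\qquad(c\in Q_0).
\end{equation}
For $c=(s,y)$ and $\tilde c=(\tilde s,\tilde y)$ in $Q_0$ we have, on the
union of all the tubes,
\begin{equation}\label{eq:close}
 |\kappa_c-\kappa_{\tilde c}|
 \le A\bigl(|s-\tilde s|/\ell+|y-\tilde y|/\delta\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Everything except the bound on $F^{f_c}$ follows from the formulas, since
$\gamma$ and $g$ have bounded derivatives on compact sets. Put
$z=f_c(u,0)$ and $w=f_c(\tilde u,0)$, which lie on $\Lambda_y$. Taylor's
formula and the Hermitian symmetry give, uniformly in $c$ and $\ell$,
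\[
 F(f_c(u,v),f_c(\tilde u,\tilde v))
 =F(z,w)+\delta\,(\partial_zF)(z,w)\cdot(0,v)
   +\delta\,\overline{(\partial_zF)(w,z)\cdot(0,\tilde v)}+O(\delta^2).
\]
Because $\Lambda_y$ is null, the second term depends only on $(u,v)$ and
the third only on $(\tilde u,\tilde v)$. For the same reason the
derivative of $F(z,w)$ in $u$ is independent of $\tilde u$, so the first
term is a function of $u$ plus a function of $\tilde u$. All three terms
cancel in \eqref{eq:diastasis}.
\end{proof}

\section{The local estimate}\label{sec:local}

For $a\ge1$, let $\cW(a)$ be the set of smooth real functions $\Phi$ on
$\B$ which have Levi rank at most $r$ everywhere and can be written as
\begin{equation}\label{eq:class}
 \Phi(z)=F(z,z)+\psi(z),\qquad |F|\le a,\quad|\psi|\le1,\quad\|\Levi\psi\|\le1,
\end{equation}
with $F$ a Hermitian kernel. No rank condition is imposed on $F$ itself.
A \emph{homotopy for $\Phi$} is a homotopy on the Euclidean ball $\B$ for
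the trivial line bundle with metric $e^{-\Phi}$. Fix
\[
 m_0=10^{2n},\qquad\rho_0=1/(20m_0).
\]
Let $\cN(a)$ be the infimum of the numbers $N\ge1$ such that every
$\Phi\in\cW(a)$ has a homotopy of propagation at most $\rho_0$ and of cost
at most $N$ on $\B_{1/2}$. The function $\cN$ is nondecreasing. It is
finite by Lemmas~\ref{lem:mollify} and~\ref{lem:basic}(b), since
$|\Phi|\le a+1$.

\begin{proposition}\label{prop:local}
For every $\alpha>r$, we have $\cN(a)=O(a^\alpha)$.
\end{proposition}
\begin{proof}
\proofstep{1}{Choose an extremal sequence}
Suppose not. Choose $a_j\in[1,j]$ at which $\cN(a)/a^\alpha$ is at least
half its supremum on $[1,j]$, and put $N_j=\cN(a_j)$. Then $a_j\to\infty$,
$N_j\to\infty$, and
\begin{equation}\label{eq:record}
 \cN(a)\le2(a/a_j)^\alpha N_j\qquad(1\le a\le a_j).
\end{equation}
For large $j$, choose $\Phi_j\in\cW(a_j)$ having no homotopy of
propagation at most $\rho_0$ and cost at most $N_j/2$ on $\B_{1/2}$. Let
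$F_j,\psi_j$ be as in \eqref{eq:class}. By Montel's theorem we may pass to
a subsequence along which $F_j/a_j$ converges locally uniformly to a
Hermitian kernel $F$. The matrices $\Levi\Phi_j/a_j$ converge to the Levi
matrix of $F(z,z)$, which therefore has rank at most $r$.

Call a Borel set $K\subset\B$ \emph{negligible} if, for all
$\rho,\epsilon>0$ and all sufficiently large $j$, there is a homotopy for
$\Phi_j$ of propagation at most $\rho$ and of cost at most $\epsilon N_j$
on $K$. Let $\Sigma$ be the set of points of $\B$ which have no negligible
neighborhood. It is closed in $\B$.

In the three applications of Lemma~\ref{lem:patch} below, the cutoffs do
not depend on $j$, and $N$ is a fixed positive multiple of $N_j$. So
condition (ii) always holds for large $j$.

Every compact set $K\subset\B\setminus\Sigma$ is negligible. To see this,
take finitely many negligible open sets $U_1,\dots,U_I$ and cutoffs
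$\chi_i$ supported in $U_i$ such that the sets $\{\chi_i=1\}$ cover $K$.
Apply Lemma~\ref{lem:patch} with $m=I$. Condition (iii) holds once $\rho$
is small, and the resulting bounds $I\rho$ and $C_II\epsilon N_j$ suffice
because $\rho$ and $\epsilon$ are arbitrary. By the choice of $\Phi_j$,
the set $\overline\B_{1/2}$ is not negligible. Hence
$\Sigma\ne\varnothing$.

Apply Lemmas~\ref{lem:null} and~\ref{lem:tubes} to $F$ and $\Sigma$, and
fix a closed ball $B\subset\B$ about $x_0$ with
$\Sigma\cap B\subset\gamma(Q_0)$. We shall show that $B$ is negligible,
which contradicts $x_0\in\Sigma$. Let $\rho,\epsilon>0$ be given, and fix
$\ell\le\ell_0$ with $A\ell\le\min\{1,\rho\}$. Below, $\delta\le\ell$ is
small, constants $C$ are independent of $\delta$ and $j$, and $j$ is large
in terms of $\delta$.

\proofstep{2}{Estimate the cost of one tube}
Let $f=f_c$ with $c\in Q_0$. By \eqref{eq:flat} and the convergence of
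$F_j/a_j$, we have $|F_j^f|\le2A\delta^2a_j$. By \eqref{eq:gauge} there is
a holomorphic function $G_j$ with
\[
 \Phi_j\circ f-2\Rea G_j=F_j^f(z,z)+\psi_j\circ f .
\]
This weight belongs to $\cW(2A\delta^2a_j)$, since $\|df\|\le1$. By
\eqref{eq:record}, it has a homotopy of propagation at most $\rho_0$ and
of cost at most $C\delta^{2\alpha}N_j$ on $\B_{1/2}$.

Transport this homotopy to the tube $f(\B)$ by the isomorphism of Dolbeault
complexes $u\mapsto e^{-G_j}f^*u$. The weights correspond exactly, so the
$L^2$ norms are distorted only by $f$, by a factor independent of $j$.
Lemma~\ref{lem:basic}(b) therefore applies for large $j$. After extension
by zero we obtain a homotopy $T_c$ for $\Phi_j$ of cost at most
$C\delta^{2\alpha}N_j$ on $f_c(\B_{1/2})$. Its steps $(x,x')$ satisfy
\begin{equation}\label{eq:steps}
 x,x'\in f_c(\B),\qquad|\kappa_c(x)-\kappa_c(x')|\le\rho_0,\qquad
 |x-x'|\le\rho_0\rho .
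\end{equation}

\proofstep{3}{Patch the tubes}
Divide $Q_0$ by a regular grid into closed boxes $Q_1,\dots,Q_I$, with
sides at most $\eta\ell$ in the $s$-directions and at most $\eta\delta$ in
the $y$-directions. By \eqref{eq:close} we can fix $\eta>0$, independently
of $\delta$, so that
\begin{equation}\label{eq:adjacent}
 |\kappa_c-\kappa_{\tilde c}|<\rho_0
 \quad\text{on all tubes, if $c$ and $\tilde c$ lie in equal or
 intersecting boxes.}
\end{equation}
Since $k\le2r$, we can take $I\le C\delta^{-2r}$. Write $\kappa_i,f_i,T_i$
for the objects attached to the center of $Q_i$. For $c\in Q_i$ we have
$\kappa_c(\gamma(c))=0$, so \eqref{eq:adjacent} gives
$\gamma(Q_i)\subset f_i(\B_{\rho_0})$. Choose cutoffs $\chi_i$ supported
in $f_i(\B_{\rho_0})$ and equal to one near $\gamma(Q_i)$. As $\gamma$ is
injective, we can arrange that two supports meet only if the corresponding
boxes do. Each index then has at most $3^{2n}\le m_0$ neighbors.

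By \eqref{eq:steps} and \eqref{eq:adjacent}, a step belonging to a
neighbor of $i$ changes $\kappa_i$ by at most $3\rho_0$. A chain as in
condition (iii) thus ends at a point where
$|\kappa_i|\le(1+3m_0)\rho_0<1/2$. So Lemma~\ref{lem:patch} applies with
$U_i=f_i(\B_{1/2})$. It gives a homotopy $T^{\rm near}$ for $\Phi_j$ of
propagation at most $m_0\rho_0\rho\le\rho$ and of cost at most
\[
 C\delta^{2\alpha-2r}N_j
\]
on an open set $U^{\rm near}\supset\gamma(Q_0)$ which does not depend on
$j$. Since $\alpha>r$, we can now fix $\delta$ so that this cost is at
most $\epsilon N_j$.

\proofstep{4}{Add the rest of the ball}
Choose a cutoff $\chi^{\rm near}$ supported in $U^{\rm near}$ and equal to
one on an open set $U\supset\gamma(Q_0)$. The compact set $B\setminus U$
misses $\Sigma$. Choose a cutoff $\chi^{\rm far}$ equal to one on
$B\setminus U$ and supported in an open set
$U^{\rm far}\Subset\B\setminus\Sigma$. By Step~1, $U^{\rm far}$ is
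negligible. So for large $j$ there is a homotopy $T^{\rm far}$ for
$\Phi_j$, of cost at most $\epsilon N_j$ on $U^{\rm far}$, whose
propagation is less than both $\rho$ and the distance from
$\supp\chi^{\rm near}$ to the complement of $U^{\rm near}$.

Apply Lemma~\ref{lem:patch} to $T^{\rm far}$ and $T^{\rm near}$, in this
order, with $m=I=2$. Condition (iii) involves only steps of $T^{\rm far}$,
so it holds. We obtain a homotopy for $\Phi_j$ of propagation at most
$2\rho$ and of cost at most $2C_2\epsilon N_j$ on $B$. The constant $C_2$
depends only on $n$ and $\beta$. Thus $B$ is negligible, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:global}

By Lemmas~\ref{lem:coherent} and~\ref{lem:ends}, it remains to prove
Proposition~\ref{prop:bundle}.

\begin{proof}[Proof of Proposition~\ref{prop:bundle}]
The case $n=0$ is trivial. Fix Hermitian metrics on $X$ and $E$, and a
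metric on $L$ with curvature of rank at most $r$. Let $B(x,s)$ denote a
metric ball in $X$. Fix $\alpha>r$ and an integer $b\ge2$, and put
$t=p^{-1/b}$. Throughout, $p$ is large and constants are independent of
$p$ and of the point $x\in X$.

\proofstep{1}{Apply the local estimate on small balls}
Affine changes of the charts of a finite atlas give, for each $x$,
holomorphic coordinates centered at $x$ and orthonormal at $x$, on a ball
of fixed radius. Take frames of $E$ and $L$ from finitely many
trivializations. Then the weights $\phi_x$ of $L$ have uniformly bounded
derivatives of each order. Let $f_x:\B\to X$ send $z$ to the point with
coordinates $tz$. This map multiplies distances by $t(1+o(1))$, and
$f_x(\B_{1/2})\supset B(x,t/4)$.

Let $P_x(z,\bar z)$ be the Taylor polynomial of degree $b$ of $\phi_x$ at
$0$. The Hermitian kernel $F(z,w)=pP_x(tz,t\bar w)$ is $O(p)$, and
$p\phi_x(tz)-F(z,z)$ has $C^2$ norm $O(pt^{b+1})=O(t)$ on $\B$. Hence the
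weight $p\phi_x(tz)$ of $f_x^*L^p$ belongs to $\cW(Cp)$. By
Proposition~\ref{prop:local}, it has a homotopy of propagation at most
$\rho_0$ and of cost at most $Cp^\alpha$ on $\B_{1/2}$.

Let this homotopy act on each component in the frame of $E$, which
multiplies the cost by at most the rank of $E$, and transport it to $X$ by
$f_x$. The $L^2$ norms are distorted by at most a fixed power of $p$, so
Lemma~\ref{lem:basic}(b) applies. We obtain a homotopy for $E\otimes L^p$
of propagation at most $2\rho_0t$ and of cost at most $N=Cp^\alpha$ on
$B(x,t/4)$.

\proofstep{2}{Patch the balls}
Take a maximal $t/16$-separated set $x_1,\dots,x_I$ in $X$, so that
$I=O(t^{-2n})$. Choose cutoffs $\chi_i$ equal to one on $B(x_i,t/16)$ and
supported in $B(x_i,t/8)$, with $|\db\chi_i|\le C/t$. The sets
$\{\chi_i=1\}$ cover $X$. We check the conditions of Lemma~\ref{lem:patch}
with $U_i=B(x_i,t/4)$ and $m=m_0$. The balls of radius $t/32$ about the
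neighbors of $x_i$ are disjoint and lie in $B(x_i,9t/32)$, so there are at
most $9^{2n}(1+o(1))\le m_0$ of them. This is (i). Condition (ii) holds
because $I$ and $1/t$ grow polynomially in $p$. Condition (iii) holds
because $t/8+2m_0\rho_0t<t/4$.

We obtain a homotopy of cost at most $Cp^{\alpha+2n/b}$ on $X$.
Lemma~\ref{lem:basic}(a) gives
\[
 \sum_qh^q(X,E\otimes L^p)\le C\,p^{(\alpha+2n/b)(1+4n\beta)} .
\]
The parameters $\alpha>r$, $b\ge2$ and $0<\beta<1$ were arbitrary. Given
$\varepsilon>0$, choose them so that the exponent is less than
$r+\varepsilon$.
\end{proof}

\end{document}
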